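# Fast global oscillations in networks of integrate-and-fire neurons with synaptic currents of finite duration

Claude

*Autonomous unpublished manuscript*

## Abstract

Brunel and Hakim showed that a sparse network of inhibitory integrate-and-fire neurons passes from stationary to oscillatory activity through a Hopf bifurcation. Their calculation requires instantaneous synaptic currents. Currents of finite duration make the noise colored, and the neuronal response to such noise has been known analytically only at frequencies far below or far above the synaptic decay rate. We remove this restriction for currents with a latency $\delta$ and an exponential decay time $\tau_s$. In the limit where $\tau_s$ is short compared with the membrane time constant, and for any ratio $\delta/\tau_s$, we obtain explicit series for the response of the firing rate to the mean and to the variance of the input. They give the threshold and the frequency of the oscillation. At high frequency the response to the mean approaches its limit as $\omega^{-3/4}$, and the response to the variance decays as $\omega^{-5/4}$. When external noise dominates, we show that the network has an oscillation threshold if and only if $\delta>0$, and we compute the cubic term of the amplitude equation. The Brunel–Hakim coefficients are recovered at long latencies. At short latencies the bifurcation is again supercritical, with different scaling laws.

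## 1 Introduction

Populations of inhibitory neurons can oscillate at a frequency well above the firing rate of any of their members. Brunel and Hakim (1999, hereafter BH) explained this in a sparse network of leaky integrate-and-fire neurons. They located a Hopf bifurcation, showed that a synaptic time sets its frequency, and derived an amplitude equation. Their synapses are delayed delta pulses, so the noise is white. Mathematical studies of the delayed model keep this assumption (Cáceres et al 2025, Rieutord and Salort 2026).

Real synaptic currents last a few milliseconds, which is comparable to the period of the oscillation. The noise that they carry is therefore correlated on the very time scale of interest. BH neglected these correlations when they considered currents of finite duration. They found that the resulting frequencies departed from their simulations, and they left the full problem open.

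Later work has treated the two ends of the frequency range. Let $\omega$ be the angular frequency in units of $1/\tau_s$. For $\omega\ll1$, colored noise acts as white noise with a displaced threshold and reset (Brunel and Sergi 1998, Fourcaud and Brunel 2002, Schuecker et al 2015). For $\omega\to\infty$, the response to the mean input tends to a constant with no phase lag (Brunel et al 2001, Fourcaud and Brunel 2002).

Network studies have neglected the neuronal lag (Brunel and Wang 2003), fitted it to simulations (Geisler et al 2005), or filtered the mean input while keeping the noise white (Brunel and Hansel 2006). Other approaches give the stationary rate at any $\tau_s$ (van Vreeswijk and Farkhooi 2019) or approximate the dynamics by level-crossing statistics (Schwalger 2021). To our knowledge, no analytical solution covers $\omega\sim1$, where fast oscillations lie.

We give such a solution here, for both the linear and the weakly non-linear response. Two earlier ideas are used. One is the Wiener–Hopf factorization for an inertial Brownian particle near an absorbing wall (Marshall and Watson 1985, Hagan et al 1989). The other is the construction, by BH, of particular solutions from derivatives of the stationary state. Combining them produces functions that are singular for trajectories grazing the threshold. The new step is to observe that cancelling this singularity determines the response, at every order in the amplitude.

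We start, like BH, from the diffusion approximation of the network, and we expand in the ratio of synaptic to membrane times. The limiting problem is solved without further approximation. No simulations are reported. The main text gives the results, and the appendices give their derivation.

## 2 Description of the network

The network has $N$ identical inhibitory neurons. Each receives $C\ll N$ recurrent connections of strength $-J$, together with external Poisson input. The potential $V_i$ and the synaptic current $I_i$ obey

$$\tau\dot V_i=-V_i+I_i,\qquad \tau_s\dot I_i=-I_i+\tau\sum_jJ_{ij}\,\mathcal S_j(t-\delta),\tag{1}$$

where $\mathcal S_j$ is the spike train at synapse $j$. A neuron fires when $V_i=\theta$ and is reset to $V_r$. The BH model is the case $\tau_s=0$.

When inputs are numerous, weak and nearly Poissonian,

$$\tau_s\dot I_i=-I_i+\mu(t)+\sigma(t)\sqrt\tau\,\eta_i(t),\tag{2}$$

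with $\mu=\mu_{ext}-CJ\tau\nu(t-\delta)$ and $\sigma^2=\sigma_{ext}^2+CJ^2\tau\nu(t-\delta)$. Here $\nu$ is the population rate, and the $\eta_i$ are independent unit white noises.

We mark stationary values by the subscript $0$ and write $\nu=\nu_0(1+n)$. The parameters of BH are

$$G=\frac{CJ\tau\nu_0}{\sigma_0},\qquad H=\frac{CJ^2\tau\nu_0}{\sigma_0^2},\qquad y_\theta=\frac{\theta-\mu_0}{\sigma_0},\qquad y_r=\frac{V_r-\mu_0}{\sigma_0}.\tag{3}$$

$G$ measures the recurrent inhibition, and $H$ is the recurrent fraction of the input variance.

## 3 An analysis of the network dynamics

A rough estimate shows what the synaptic decay changes. For $\delta\gg\tau_s$, the BH threshold $G_c\sim\sqrt{\tau/\delta}$ should apply. For $\delta\ll\tau_s$, the potential is smooth on the scale of a period, and firing is governed by its slope. A relative rate change $n$ lasting a time $\delta$ changes this slope by about $G\sigma_0n\delta/(\tau\tau_s)$. The spontaneous fluctuations of the slope are of order $\sigma_0/\sqrt{\tau\tau_s}$. The loop gain therefore reaches one at $G_c\sim\sqrt{\tau\tau_s}/\delta$. The calculation below joins these two regimes.

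### 3.1 Dynamics of the distribution near threshold

From now on time is measured in units of $\tau_s$. We define

$$k=\sqrt{\frac{\tau_s}{\tau}},\qquad \Delta=\frac{\delta}{\tau_s},\qquad g=\sqrt2\,kG,\qquad x=\frac{\sqrt2\,(\theta-V)}{k\sigma_0}.\tag{4}$$

Between spikes, Eqs. (1,2) become

$$\dot x=v,\qquad \dot v=-v+g\,n(t-\Delta)+\alpha-k^2(x+v)+\sqrt{2[1+Hn(t-\Delta)]}\;\eta(t),\tag{5}$$

with $\alpha=\sqrt2\,ky_\theta$.

We let $k\to0$ at fixed $g,H,\Delta,y_\theta,y_r$. This extends the short-delay limit of BH, and it leaves the ratio of the period to $\tau_s$ arbitrary. The reset moves to $x\sim1/k$, beyond the reach of fast perturbations, which decay exponentially away from threshold. The density $P(x,v,t)$ on $x>0$ obeys

$$\partial_tP=\mathcal LP+a(t)\,\partial_vP+b(t)\,\partial_v^2P,\qquad \mathcal L=-v\partial_x+\partial_v(v+\partial_v),\tag{6}$$

where $a=-g\,n(t-\Delta)$ and $b=H\,n(t-\Delta)$. No neuron enters through the threshold, and the outgoing flux is the firing rate:

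$$P(0,v,t)=0\quad(v>0),\qquad 1+n(t)=-\int vP(0,v,t)\,dv.\tag{7}$$

The corrections of order $k$ are obtained in Section 4.1.

### 3.2 Stationary states

The spatial decay rates of perturbations proportional to $e^{st}$ are $q_m=\sqrt{m+s}$, for $m=0,1,\dots$ All our results involve the entire function of $p$

$$\Lambda_s(p)=\frac{1}{\sqrt{\Gamma(s)}}\exp\Big[\zeta(\tfrac12,s)\,p+\frac{\Gamma'(s)}{2\Gamma(s)}p^2\Big]\prod_{m\ge0}\Big(1+\frac p{q_m}\Big)e^{-p/q_m+p^2/2q_m^2},\tag{8}$$

where $\zeta(\cdot,s)$ is the Hurwitz zeta function. It satisfies $\Lambda_s(p)=(p+\sqrt s)\Lambda_{s+1}(p)$, which also defines $\Lambda_0$. We set

$$r_m(s)=\frac{\Lambda_s(q_m)\,q_m^{\,m-2}\,e^{-q_m^2/2}}{2\,m!},\qquad \beta(s)=\zeta(-\tfrac12,s)-\zeta(-\tfrac12),\tag{9}$$

$$M_j(s)=\sum_{m\ge0}q_m^{\,j}\,r_m(s),\qquad j=0,1,2.\tag{10}$$

The terms $r_m$ decay as $m^{-5/4}$, so $M_0$ converges absolutely. For $j=1,2$ the sum means its finite part: each divergent power $q_m^{-e}$ of the summand is subtracted, and $\zeta(e/2,s)$ is added back. At $s=0$ one has $q_0r_0=1$ and $q_0^2r_0=0$.

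The stationary solution $P_0$ is the known solution of the Milne problem (Appendix A). Let $\varphi$ be the unit Gaussian density and $\ell=-\zeta(\frac12)\simeq1.460$. Far from threshold, $P_0\simeq(x-v+\ell)\varphi(v)$. The density of potentials and its value at threshold are

$$\rho(x)=x+\ell-\sum_{m\ge1}r_m(0)e^{-\sqrt m\,x},\qquad \rho_0=\rho(0)\simeq0.936.\tag{11}$$

The number $\sqrt2\rho_0\simeq1.324$ is the high-frequency constant of Brunel et al (2001).

### 3.3 Linear stability of the stationary states

Weak modulations $a,b\propto e^{st}$ produce $n=\chi_1(s)\,a+\chi_2(s)\,b$. Appendix B.1 shows that, for $\mathrm{Re}\,s\ge0$ and $s\neq0$,

$$\chi_1(s)=\frac{R(s)}{1+s},\qquad R(s)=\rho_0+M_0(s),\tag{12}$$

$$\chi_2(s)=\frac{2\,[\beta(s)M_0(s)+M_1(0)-M_1(s)]}{(1+s)(2+s)}.\tag{13}$$

The factor $1/(1+s)$ in (12) is the synaptic filter. The function $R$ is the response of the neuron itself: a current $I_1e^{st}$ injected in the membrane equation gives $n=\sqrt2\,kR(s)\,I_1e^{st}/\sigma_0$.

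At low frequency (Appendix B.3),

$$R=s^{-1/2}+O(s^{1/2}),\qquad \chi_2=1-\tfrac12\ell\sqrt s+O(s).\tag{14}$$

The leading terms are the white-noise responses. At high frequency, $s=i\omega$,

$$R\simeq\rho_0+c\,s^{-3/4},\qquad \chi_2\simeq\frac{4c}{3}\,s^{-5/4},\qquad c=\frac{\sqrt3}{2^{5/4}\pi^{1/4}}\simeq0.547.\tag{15}$$

The exponent $3/4$ has a simple origin. A sudden depolarization makes some neurons fire at once, which gives the term $\rho_0$. It also captures neurons that would have grazed the threshold and turned back. Appendix B.2 shows that

$$M_0(s)=\int_0^\infty e^{-st}h(t)\,dt,\tag{16}$$

where $h(t)$ is the suitably normalized probability that a grazing trajectory has not returned to threshold by time $t$. In particular $h$ is positive and non-increasing. At short times it behaves as $t^{-1/4}$, the persistence law of integrated Brownian motion (McKean 1963, Sinai 1992).

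Closing the feedback loop gives the eigenvalue equation

$$e^{s\Delta}=-g\,\chi_1(s)+H\,\chi_2(s).\tag{17}$$

Modes that evolve on the slow scale $\tau$ are stable (Appendix B.4). Setting $s=i\omega$ in (17) gives the marginal curves in parametric form, for any $\Delta$:

$$g=\frac{\mathrm{Im}\,(e^{-i\omega\Delta}\chi_2)}{\mathrm{Im}\,(\chi_1\chi_2^\star)},\qquad H=\frac{\mathrm{Im}\,(e^{-i\omega\Delta}\chi_1)}{\mathrm{Im}\,(\chi_1\chi_2^\star)}.\tag{18}$$

For $H=0$ we can say more. The phase lag $\Theta(\omega)=-\arg\chi_1(i\omega)$ goes from $\pi/4$ at $\omega=0$ to $\pi/2$ at $\omega=\infty$. It lies strictly between $0$ and $\pi$ at every frequency (Appendix B.2). **Without latency, the stationary state is therefore linearly stable for every $g$.** For any $\Delta>0$, it is stable up to the finite threshold

$$g_c=\min\Big\{\frac1{|\chi_1(i\omega)|}\ :\ \omega>0,\ \ \omega\Delta+\Theta(\omega)\equiv\pi\ (\mathrm{mod}\ 2\pi)\Big\},\tag{19}$$

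where a pair of roots $\pm i\omega_c$ reaches the imaginary axis. For $H>0$ we follow the branch of (18) that starts from this point.

*Long latency.* For $\Delta\gg1$, Eqs. (14,18) give $g=\sqrt{2\omega}\sin\omega\Delta$ and $H=\sin\omega\Delta+\cos\omega\Delta$. This is the instability line of BH.

*Short latency.* For $\Delta\ll1$, Eq. (15) gives

$$\Theta\simeq\frac\pi2-\frac1\omega+\frac c{\rho_0}\sin\Big(\frac{3\pi}8\Big)\,\omega^{-3/4}.$$

The variance term contributes only at relative order $\Delta^{5/4}$. Hence, for all $H$,

$$\omega_c\Delta=\frac\pi2-0.385\,\Delta^{3/4}+\frac2\pi\Delta+O(\Delta^{5/4}),\tag{20}$$

$$G_c=\frac{\pi}{2\sqrt2\,\rho_0}\frac{\sqrt{\tau\tau_s}}{\delta}\,\big[1-0.40\,\Delta^{3/4}+O(\Delta)\big].\tag{21}$$

The period tends to $4\delta$. At $H=0$, the approximation of BH, which filters the mean input but keeps the noise white, gives $8\delta$ and a threshold proportional to $\Delta^{-3/2}$. The displaced-threshold theory gives the same.

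The zero-lag approximation of Brunel and Wang (2003) gives the first and third terms of (20). It misses the second, which is the leading correction and has the opposite sign. The two corrections cancel near $\Delta=0.13$, so the period stays close to $4\delta$ over a wide range of decay times.

### 3.4 Weakly non-linear analysis

We now take $H=0$ and $\Delta>0$. We suppose that a single pair of simple roots is critical, as is the case in both limits above. Near threshold, $n\simeq\hat n_1e^{i\omega_ct}+\mathrm{c.c.}$, and Appendix C gives

$$\frac{d\hat n_1}{dt}=A\,\hat n_1-B\,|\hat n_1|^2\hat n_1.\tag{22}$$

With $\mathcal D(s)=R(s)+(1+s)e^{s\Delta}/g_c$, the coefficients are

$$A=-\frac{R(i\omega_c)}{\mathcal D'(i\omega_c)}\,\frac{G-G_c}{G_c},\qquad B=-\frac{K_3+K_2K_{21}/\mathcal D(2i\omega_c)}{\omega_c^2\,|R(i\omega_c)|^2\,\mathcal D'(i\omega_c)}.\tag{23}$$

Write $M_j^{(l)}=M_j(il\omega_c)$, $\beta_l=\beta(il\omega_c)$, $\beta_r=\mathrm{Re}\,\beta_1$ and $d=\beta_2/2-\beta_1$. Then

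$$\begin{aligned}
K_2&=d\,M_0^{(2)}-\tfrac12\big[M_1^{(0)}-2M_1^{(1)}+M_1^{(2)}\big],\\
K_{21}&=(\beta_1-\beta_{-1}-\beta_2)M_0^{(1)}+M_1^{(2)}+M_1^{(-1)}-M_1^{(1)}-M_1^{(0)},\\
K_3&=(\beta_r^2+d^2)M_0^{(1)}+\beta_r\big[2M_1^{(0)}-M_1^{(1)}\big]-d\,M_1^{(2)}\\
&\quad+\tfrac12\big[3M_2^{(0)}-3M_2^{(1)}-M_2^{(-1)}+M_2^{(2)}\big].
\end{aligned}\tag{24}$$

These expressions hold for any $\Delta$.

*Long latency.* Here $\omega_c\Delta=3\pi/4$. The terms in $M_1$ and $M_2$ cancel at leading order, leaving

$$K_2=\frac{1-\sqrt2}2,\qquad K_{21}=1-\sqrt2+i,\qquad K_3=\Big(\frac32-\sqrt2-\frac i2\Big)\sqrt{i\omega_c}.$$

Equation (23) becomes

$$A=\frac{1}{\Delta(1-2i/3\pi)}\frac{G-G_c}{G_c},\qquad B=\frac{13-5\sqrt2+i(9-5\sqrt2)}{10\,\Delta\,(1-2i/3\pi)}.\tag{25}$$

These are exactly the closed forms that BH obtained by a different calculation.

*Short latency.* Equation (B.6) shows that $K_2K_{21}=O(\omega_c^{3/2})$, whereas $K_3\simeq\frac49c\,\Xi\,\omega_c^{9/4}$. With $z=e^{3i\pi/8}$,

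$$\Xi=\sqrt2\,z+\frac1{2z}-\frac{2}{3z^3}+\Big(1-2\sqrt2+2^{7/4}-\frac{2^{9/4}}3\Big)z^3\simeq1.395+0.609\,i.$$

Since $\mathcal D'\simeq i\rho_0(1+i\pi/2)/\omega_c$, we find

$$A\simeq\frac{0.71+0.45\,i}{\Delta}\,\frac{G-G_c}{G_c},\qquad B\simeq\frac{0.24+0.35\,i}{\Delta^{5/4}}.\tag{26}$$

The real part of $B$ is positive, so **the bifurcation is supercritical**. The oscillation saturates at

$$|\hat n_1|^2\simeq3.0\,\Big(\frac{\delta}{\tau_s}\Big)^{1/4}\,\frac{G-G_c}{G_c}.\tag{27}$$

With white noise, the corresponding prefactor does not depend on the delay.

### 3.5 Finite size effects

BH describe a finite network by giving its total activity Poisson fluctuations. We adopt the same approximation. It adds to $n$, in the feedback term, a white noise of intensity $1/(N\nu_0\tau_s)$.

The resonant part of this noise enters the equations in the same way as the term $\hat n_1(G-G_c)/G_c$. Equation (22) therefore acquires a complex white noise of amplitude

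$$|D|=\frac{|R(i\omega_c)/\mathcal D'(i\omega_c)|}{\sqrt{N\nu_0\tau_s}}.\tag{28}$$

The formulas of BH for the autocorrelation and the coherence time depend only on $\omega_c$, $A$, $B$ and $|D|$. They apply with the values found here.

## 4 Extensions

### 4.1 Effect of the drift at threshold

The only term of order $k$ in (5) is the constant $\alpha$. It can be kept exactly in the linear theory, so that the neglected terms are of order $k^2$.

The function $F_s(p,v)$ of Appendix A is replaced by a constant times $e^{\alpha v/2}F_{s+\alpha^2/4}(p-\alpha/2,v)$. The identities (B.1) are unchanged. Equations (12,13) then hold with $\tilde q_m=\sqrt{m+s+\alpha^2/4}$, $q_m=\tilde q_m-\alpha/2$ and

$$r_m=\Lambda_{1+\alpha^2/4}\Big(-\frac\alpha2\Big)\,\frac{(\tilde q_m+\tilde q_0)\,\Lambda_{1+s+\alpha^2/4}(\tilde q_m)\;q_m^{\,m-1}e^{-q_m^2/2}}{2\,\tilde q_m\,m!},$$

$$\rho_0=-\frac1\alpha-\sum_{m\ge0}r_m(0),\qquad \beta=\zeta\Big(-\frac12,s+\frac{\alpha^2}4\Big)-\zeta\Big(-\frac12,1+\frac{\alpha^2}4\Big)+\frac{\alpha(1+s)}2.$$

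The stationary quantities are evaluated with $\tilde q_0=-\alpha/2$, because the zero-flux stationary mode is $e^{\alpha x}\varphi(v)$. The first factor of $r_m$ normalizes the stationary flux to one. The term $\alpha s/2$ in $\beta$ arises because $\partial_v$ now brings down $\alpha/2-(p-\alpha/2)w$ in (A.4).

### 4.2 Effect of other synaptic responses

When $H=0$, the noise comes only from the external synapses, and $\tau_s$ is their decay time. The recurrent currents may then have any shape and any distribution of latencies. Let $\tilde f(s)$ be the Laplace transform of their normalized mean time course. The eigenvalue equation is $1+g\tilde f(s)R(s)=0$, and (23,24) hold with $\mathcal D=R+1/(g_c\tilde f)$.

Consider, for example, a current with a rise time and a decay time but no latency. Its phase lag is $\pi-O(1/\omega)$, so a neuron without lag could never sustain an oscillation. By (15), the neuronal lag decays only as $\omega^{-3/4}$. The total lag therefore exceeds $\pi$ at high enough frequency, and a finite threshold exists, although it may be very large.

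## 5 Conclusion

We have carried the analysis of BH over to synaptic currents of finite duration, keeping the temporal correlations of the noise. Equations (12,13) fill the gap between the known low- and high-frequency responses. Equations (18) and (23) give the instability line and the amplitude equation for any ratio of latency to decay time, and they contain the white-noise results as a limit. When the latency is short, trajectories that graze the threshold control both the neuronal phase lag and the saturation of the oscillation.

Some questions remain open. The cubic coefficient was computed for $H=0$. Its formula holds for all $\Delta$, but we have determined its sign only in the two limits. Noise that is filtered by a finite rise time leads to a three-dimensional equation, which we have not solved. Finally, the fractional exponents belong to a sharp threshold, and a smooth spike onset will cut them off at high enough frequency (Fourcaud-Trocmé et al 2003).

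## Appendix A: Solutions near threshold

### A.1 Factorization

The Weierstrass product for $\Gamma$ gives

$$\Lambda_s(p)\,\Lambda_s(-p)=\frac1{\Gamma(s-p^2)}.\tag{A.1}$$

The logarithm of the infinite product in (8) equals

$$\frac1{2\pi i}\int\frac{\pi\,p^{z}\,\zeta(z/2,s)}{z\sin\pi z}\,dz,\qquad 2<\mathrm{Re}\,z<3.$$

Move the contour to the left, across $z=2,1,0,-1,\dots$ For $|\arg p|<3\pi/4$ this gives

$$\Lambda_s(p)=(2\pi)^{-1/4}p^{\,p^2-s+1/2}e^{-p^2/2}Z_s(p),\qquad \ln Z_s(p)\sim\sum_{j\ge1}\frac{(-1)^{j+1}\zeta(-j/2,s)}{j\,p^j}.\tag{A.2}$$

The first equality defines $Z_s$ for every $\arg p$. With Stirling's formula and $\kappa=(2\pi)^{-3/4}$, we obtain

$$r_m=\frac\kappa2\,q_m^{-5/2}\Big[1+\frac{\zeta(-\frac12,s)}{q_m}+O(q_m^{-2})\Big],$$

where the bracket has an expansion in integer powers of $1/q_m$.

For half-odd $e$, the sum $\sum_mq_m^{-e}e^{-q_mx}$ equals $2\Gamma(2-e)x^{e-2}+\zeta(e/2,s)+O(x)$. Hence, as $x\to0$, the sum $\sum_mq_m^jr_me^{-q_mx}$ consists of half-odd powers of $x$, the constant $M_j(s)$, and terms that vanish.

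### A.2 Solutions with no incoming flux

Let $D_\lambda$ be the parabolic cylinder function, and set

$$F_s(p,v)=\frac{e^{-v^2/4}\,D_{p^2-s}(v+2p)}{\sqrt{2\pi}\,\Lambda_s(p)}.\tag{A.3}$$

By Weber's equation, $e^{px}F_s$ is annihilated by $\mathcal L-s$. We use the representation

$$D_\lambda(y)=\frac{e^{y^2/4}}{i\sqrt{2\pi}}\int e^{-yz+z^2/2}z^\lambda\,dz,$$

taken on a vertical line with $\mathrm{Re}\,z>0$. Substituting $z=pe^u$ and writing $w=e^u-1$ gives

$$F_s=\frac{p^{1/2}}{Z_s(p)}\,\langle e^{-su}\rangle,\qquad \langle f\rangle=\frac{(2\pi)^{1/4}}{2\pi i}\int du\;e^{\,p^2\psi(u)-pvw+u}f(u),\tag{A.4}$$

where $\psi(0)=0$ and $\psi'=w^2$.

Since $\psi\simeq u^3/3$, the integral at large $p$ is of Airy type (Olver 1959). It is dominated by $u\sim p^{-2/3}$. For $v\ge0$ and $\mathrm{Re}\,p\ge0$, we therefore have

$$\langle u^j\rangle=O\big(p^{-2(j+1)/3}\big).\tag{A.5}$$

At fixed $v>0$, $F_s$ decays as $\exp(-\frac23p^{1/2}v^{3/2})$.

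Define $S_s(x,v)$, for $v>0$, as the inverse Laplace transform of $F_s$ in $p$. Since $F_s$ is analytic and decaying for $\mathrm{Re}\,p>0$, the function $S_s$ and all its derivatives vanish at $x=0$.

For $x>0$ the contour can be closed on the left. Indeed, the connection formula for $D_\lambda(-y)$, together with (A.1), bounds $F_s$ by $\exp O(|p|^{1/2})$ on arcs that pass between the poles. Equation (A.1) also gives $1/\Lambda_s'(-q_m)=(-1)^m\Lambda_s(q_m)/(2q_mm!)$. Thus

$$S_s=\sum_{m\ge0}\frac{(-1)^m\Lambda_s(q_m)}{2\sqrt{2\pi}\,q_m\,m!}\,e^{-v^2/4}D_m(v-2q_m)\,e^{-q_mx}.\tag{A.6}$$

The factor $e^{-q_mx}$ makes this series converge for all $v$ when $x>0$. It solves $\mathcal LS_s=sS_s$ term by term.

Let $\mathcal J[Q]=-\int vQ\,dv$ denote the flux toward threshold. We use $\int e^{-v^2/4}D_m(v-2q)\,dv=\sqrt{2\pi}\,(-q)^me^{-q^2/2}$ and the continuity equation to obtain

$$\int S_s\,dv=\sum_mq_mr_m\,e^{-q_mx},\qquad \mathcal J[S_s]=-s\sum_mr_m\,e^{-q_mx}.\tag{A.7}$$

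The function $S_s$ is not an admissible density. On $v=0$ we have $F_s\sim p^{-1/6}$, so $S_s$ diverges as $x^{-5/6}$ at the grazing point $x=v=0$.

By contrast, the inverse transform of $F_0/p$ is bounded there. This is $P_0$, and $\partial_xP_0=S_0$. The double pole at $p=0$ contributes $(x-v+\ell)\varphi(v)$, which carries unit flux. The other poles give the sum in (11).

### A.3 Regularity and uniqueness

The solutions built below are combinations of derivatives of $P_0$ and $S_s$. They automatically satisfy the boundary condition for $v>0$.

If their transform is $O(p^{-7/6})$ for $v\ge0$, it is integrable on vertical lines. The solution is then bounded on $v\ge0$ up to the grazing point. For $v<0$ the equation is parabolic, with $-x$ playing the role of time. It propagates these bounded values on $v=0$ toward the threshold. The bound $O(p^{-7/6})$ is therefore our criterion of regularity.

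Regular solutions with a given behavior at large $x$ are unique. The difference $U$ of two of them obeys $\mathcal LU=sU$. Multiplying by $U^\star/\varphi$ and integrating gives

$$\mathrm{Re}\,s\iint\frac{|U|^2}{\varphi}+\iint\varphi\,\Big|\partial_v\frac U\varphi\Big|^2+\frac12\int_{v<0}|v|\,\frac{|U(0,v)|^2}{\varphi}\,dv=0.$$

For $\mathrm{Re}\,s\ge0$, $U/\varphi$ is thus independent of $v$, and the equation forces $U=0$.

## Appendix B: Linear stability

### B.1 Response functions

We need the solutions of $(s-\mathcal L)Q_j=\partial_v^jP_0$ for $j=1,2$. Then $\chi_j$ is the value of $\mathcal J[Q_j]$ at $x=0$. The identities

$$\mathcal L\partial_x=\partial_x\mathcal L,\qquad \mathcal L\partial_v=\partial_v\mathcal L+\partial_x-\partial_v\tag{B.1}$$

show that these equations are solved by

$$Q_1=\frac{(\partial_x+s\partial_v)P_0-S_s}{s(s+1)},\tag{B.2}$$

$$Q_2=\frac{2\big[\big(\partial_x^2+s\partial_x\partial_v+\frac12s(s+1)\partial_v^2\big)P_0-(\partial_x+\beta)S_s\big]}{s(s+1)(s+2)}.\tag{B.3}$$

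At large $x$ only the terms in $P_0$ survive. They describe the local response of the bulk.

It remains to check regularity. In (A.4), $\partial_x$ becomes $p$ and $\partial_v$ becomes $-pw$. Up to factors independent of $p$, the transforms of $Q_1$ and $Q_2$ are

$$p^{1/2}\Big\langle\frac{1-sw}{Z_0}-\frac{e^{-su}}{Z_s}\Big\rangle,\qquad p^{1/2}\Big\langle p\,\frac{1-sw+\frac12s(s+1)w^2}{Z_0}-(p+\beta)\frac{e^{-su}}{Z_s}\Big\rangle.$$

The polynomials in $w$ are Taylor expansions of $(1+w)^{-s}=e^{-su}$. Moreover, $Z_s/Z_0=1+\beta/p+O(p^{-2})$ by (A.2). The first bracket is therefore $O(u^2)+O(1/p)$, and the second is $O(pu^3)+O(1/p)$. By (A.5), both transforms are $O(p^{-7/6})$, as required. This cancellation is what fixes the coefficients of $S_s$ and $\partial_xS_s$.

Finally, $\mathcal J[P_0]=1$, $\mathcal J[\partial_vP_0]=\rho(x)$ and $\mathcal J[\partial_v^2P_0]=0$. We insert these values and (A.7) in (B.2,B.3), and let $x\to0$. This gives (12) and (13).

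### B.2 Impulse response and phase lag

By (B.2), the function $(S_0-S_s)/s=(s+1)Q_1-\partial_vP_0$ solves $(s-\mathcal L)Q=S_0$ and has outgoing flux $M_0(s)$. So $M_0$ is the Laplace transform of the flux $h(t)$ produced by the initial condition

$$S_0=\lim_{\varepsilon\to0}\frac{P_0(x+\varepsilon,v)-P_0(x,v)}{\varepsilon}.$$

The shifted density $P_0(x+\varepsilon,v)$ is stationary if particles are injected at $x=0$ with flux $j(v)=vP_0(\varepsilon,v)$ for $v>0$. Its outgoing flux is then $1+\int j\,dv$.

Let $T_v$ be the return time to threshold of a particle injected with velocity $v$. The particles injected since time $0$ account for $\int j\,\mathrm{Prob}(T_v\le t)\,dv$ of the outgoing flux. Removing them gives

$$h(t)=\lim_{\varepsilon\to0}\frac1\varepsilon\int_0^\infty vP_0(\varepsilon,v)\,\mathrm{Prob}(T_v>t)\,dv,\tag{B.4}$$

which is positive and non-increasing.

With the positive measure $-dh$, Eqs. (12,16) give

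$$-(1+\omega^2)\,\mathrm{Im}\,\chi_1(i\omega)=\omega\rho_0+\int\Big[\sin\omega t+\frac{1-\cos\omega t}{\omega}\Big](-dh).$$

The bracket is non-negative for $t\le\pi/\omega$. It is never smaller than $(1-\sqrt{1+\omega^2})/\omega\ge-\min(\omega/2,1)$.

Monotonicity gives $M_0(1)\ge(1-e^{-t})h(t)$, so that $h(t)\le M_0(1)(1+1/t)$. From (9) we have $r_{m-1}(1)=r_m(0)$, and hence $M_0(1)=\ell-\rho_0$. Therefore

$$-(1+\omega^2)\,\mathrm{Im}\,\chi_1(i\omega)\ \ge\ \omega\Big[\rho_0-(\ell-\rho_0)\Big(\frac12+\frac1\pi\Big)\Big]>0.5\,\omega.\tag{B.5}$$

This shows that $0<\Theta<\pi$.

Now take $H=0$. In the right half-plane, $\chi_1$ is bounded away from $s=0$ and tends to zero at infinity. Near $s=0$, the product $\chi_1e^{-s\Delta}\simeq s^{-1/2}$ has positive real part. So (17) has no root with $\mathrm{Re}\,s\ge0$ when $g$ is small. As $g$ grows, roots can enter only through $s=i\omega\ne0$.

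For $\Delta=0$, Eq. (B.5) forbids this. For $\Delta>0$, it first happens at the value (19). That value is finite because $\omega\Delta+\Theta$ increases from $\pi/4$ to infinity.

### B.3 Low and high frequencies

For small $s$, Eq. (8) gives

$$r_0=s^{-1/2}-\ell+O(\sqrt s),\qquad r_m(s)=r_m(0)\big(1+\sqrt{s/m}\big)\big(1+O(s)\big)\quad(m\ge1).$$

It follows that

$$M_0=s^{-1/2}-\rho_0+O(\sqrt s),\quad M_1=M_1(0)-\rho_0\sqrt s+O(s),\quad M_2=M_2(0)+M_1(0)\sqrt s+O(s).$$

Together with $\beta=\sqrt s-\ell s/2+O(s^2)$, these expansions yield (14) and (25).

For $s=i\omega$ with $\omega$ large, the terms of (10) cancel strongly, and an integral is more convenient. By (A.1,A.2), the function $q^{j-3/2}/Z_s(e^{-i\pi}q)$ has poles at the points $q_m$, which lie in the first quadrant. Its residues there are $i(2\pi)^{-1/4}q_m^jr_m$. Hence

$$M_j=\kappa\Big(\int_0^{i\infty}-\int_0^\infty\Big)\frac{q^{j-3/2}\,dq}{Z_s(e^{-i\pi}q)}.$$

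The corner at $q=0$ is rounded off, and finite parts are taken at infinity.

For $|\arg p|\le\pi/2$, the Euler–Maclaurin formula gives $\ln Z_s(p)\simeq-\int_0^s\ln(1+\sqrt z/p)\,dz$. We treat the two rays in turn.

- On the real ray, (A.1) expresses $1/Z_s(e^{-i\pi}q)$ through $Z_s(q)\,\Gamma(s-q^2)$. Stirling's formula then bounds the integrand by $e^{-5\pi\omega/4}$, up to algebraic factors.
- On the imaginary ray, $|1/Z_s|\simeq\exp[-\int_0^\omega\arg(1+e^{3i\pi/4}\sqrt y/|q|)\,dy]$. This is exponentially small unless $|q|\gtrsim\omega^{3/2}$. In that range $1/Z_s=e^{-\Omega/q}[1+O(1/s)]$, with $\Omega=\frac23s^{3/2}$.

The remaining integral is a Gamma function:

$$M_j(s)=\kappa\,\Gamma(\tfrac12-j)\,\Omega^{\,j-1/2}\,[1+O(1/s)],\qquad \beta\simeq-\Omega.\tag{B.6}$$

Substitution in (12,13) gives (15). Substitution in (24) gives $\Xi$.

### B.4 Slow modes

Modes with $s=k^2\lambda$ and $\lambda=O(1)$ obey the white-noise eigenvalue equation of BH, with $G\sim1/k\to\infty$. They tend to the zeros of the white-noise response to the mean. This response is proportional to

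$$\frac{\lambda}{1+\lambda}\,\frac{U_{\lambda+1}(y_\theta)-U_{\lambda+1}(y_r)}{U_\lambda(y_\theta)-U_\lambda(y_r)},\qquad U_\lambda(y)=e^{y^2/2}D_{-\lambda}(-\sqrt2\,y).$$

The ratio $U_{\lambda+1}(y_r)/U_{\lambda+1}(y_\theta)$ is the Laplace transform of the interspike interval density at $\lambda+1$. For $\mathrm{Re}\,\lambda\ge0$ its modulus is less than one. The factor $\lambda$ is cancelled by the zero of the denominator at $\lambda=0$. The response therefore has no zero in the closed right half-plane.

For $1\ll|\lambda|\ll k^{-2}$ the loop gain is large, of order $G/|\lambda|^{1/2}$. There is no root in that range either.

## Appendix C: Weakly non-linear analysis

### C.1 Response to a periodic input

Let $b=0$, and let $a(t)$ be periodic with frequency $\omega$ and zero mean. Let $\xi$ be the zero-mean periodic solution of $\ddot\xi+\dot\xi=a$. Then $P(x,v,t)=\Phi(x+\xi,v+\dot\xi,t)$ solves (6) whenever $\partial_t\Phi=\mathcal L\Phi$. We take

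$$\Phi=P_0+\sum_{l\ge1}\partial_x^{\,l-1}S_{\partial_t}W_l(t),\qquad W(t,p)=1+\sum_{l\ge1}W_l(t)\,p^l.$$

Here and below, a function of $\partial_t$ acts on each harmonic $e^{ij\omega t}$ through its value at $s=ij\omega$. All quantities are expanded in powers of $\xi$.

In (A.4) the factor $e^{-su}$ is a translation in time. The transform of $P$ is therefore

$$p^{-1/2}\Big\langle e^{\,p\xi(t)-p\dot\xi(t)w}\,\big[Z_{\partial_t}^{-1}W\big](t-u)\Big\rangle.$$

Suppose that $e^{p\xi}Z_{\partial_t}^{-1}W$ contains no positive power of $p$. The remaining exponent is $p[\xi(t)-\xi(t-u)-\dot\xi(t)w]=O(pu^2)$, which is small. The transform is then $O(p^{-7/6})$ at each order, and $P$ is regular.

This condition can be simplified. By (A.2),

$$Z_s^{-1}=Z_0^{-1}\exp\Big[-\frac{\beta(s)}p-\frac{s^2-s}{4p^2}+O(p^{-3})\Big].$$

The second term of the exponent can be dropped. Each time derivative of $e^{-p\xi}$ brings at most one factor $p$, so this term preserves functions of the form $e^{-p\xi}O(p^0)$. The $O(p^{-3})$ terms produce no positive power before fourth order in $\xi$. With $\hat\beta=\beta(\partial_t)$, the condition through third order is

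$$e^{p\xi}\,e^{-\hat\beta/p}\,W\ \text{ has no positive power of }p.\tag{C.1}$$

Write $W=1-p\xi+(X_1p+X_2p^2)+(Y_1p+Y_2p^2+Y_3p^3)$, where the $X_l$ are quadratic and the $Y_l$ cubic in $\xi$. Collecting powers of $p$ in (C.1) gives

$$\begin{aligned}
X_2&=\tfrac12\xi^2,\qquad X_1=\hat\beta X_2-\xi\hat\beta\xi,\\
Y_3&=-\tfrac16\xi^3,\qquad Y_2=\hat\beta Y_3+\tfrac12\xi^2\hat\beta\xi,\\
Y_1&=\hat\beta Y_2-\tfrac12\hat\beta^2Y_3+\tfrac14\xi^2\hat\beta^2\xi+\xi\big(\hat\beta X_1-\tfrac12\hat\beta^2X_2\big).
\end{aligned}\tag{C.2}$$

The flux of $P$ at $x$ is $\mathcal J[\Phi]+\dot\xi\int\Phi\,dv$, evaluated at $x+\xi$. We insert (A.7), expand in $\xi$, and let $x\to0$. The limit exists because $P$ is regular, so it equals the constant term of the small-$x$ expansion.

Write $\hat M_j=M_j(\partial_t)$, with the convention $M_0(0)=-\rho_0$. The result is $n=-d\mathcal M/dt$, where

$$\begin{aligned}
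\mathcal M={}&-R(\partial_t)\,\xi\\
&+\hat M_0X_1-\hat M_1X_2+\xi\hat M_1\xi-\tfrac12M_1(0)\xi^2\\
&+\hat M_0Y_1-\hat M_1Y_2+\hat M_2Y_3-\xi\hat M_1X_1+\xi\hat M_2X_2-\tfrac12\xi^2\hat M_2\xi+\tfrac16M_2(0)\xi^3.
\end{aligned}\tag{C.3}$$

An exact solution provides a check. With $\gamma=\varepsilon e^t$, the density $P=e^{\gamma v-\gamma^2/2}P_0$ solves (6) for $a=-2\gamma$, that is, for $\xi=-\gamma$. The stationary equations for the velocity moments of $P_0$ give its flux as

$$1-\ell\gamma+\Big(1-\sum_{m\ge1}\frac{r_m(0)}{\sqrt m}\Big)\gamma^2-\Big(\sum_{m\ge1}\frac{r_m(0)}{m}\Big)\gamma^3+\dots$$

Equations (C.2,C.3) reproduce all three coefficients. To see this, use $\beta(1)=0$, $\beta(2)=-1$, $\beta(3)=-1-\sqrt2$ and $r_{m-l}(l)=r_m(0)\prod_{i=0}^{l-1}(1-\sqrt{i/m})$.

### C.2 Amplitude equation

Set $\xi=\xi_1e^{i\omega_ct}+\xi_2e^{2i\omega_ct}+\mathrm{c.c.}$, with $\xi_2=O(\xi_1^2)$. We list the coefficients given by (C.2), omitting the powers of $\xi_1$.

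- At frequency $2\omega_c$: $X_2=\frac12$ and $X_1=d$.
- At frequency $0$: $X_2=1$ and $X_1=-2\beta_r$.
- At frequency $\omega_c$: $Y_3=-\frac12$, $Y_2=\beta_r$ and $Y_1=\beta_r^2+d^2$.
- In the term $\xi_2\xi_1^\star$: $X_2=1$ and $X_1=\beta_1-\beta_{-1}-\beta_2$.

By (C.3), the non-linear part of $\mathcal M$ is $K_2\xi_1^2$ at frequency $2\omega_c$. At frequency $\omega_c$ it is $K_3|\xi_1|^2\xi_1+K_{21}\xi_2\xi_1^\star$. The coefficients are those of (24).

The zero-frequency terms displace the mean profile by a finite amount in $x$, that is, by $O(k\sigma_0)$ in $V$. They leave the mean rate, and so the mean of $a$, unchanged at leading order.

In the network $a=-g\,n(t-\Delta)$. For the oscillating components this reads $\dot\xi+\xi=g\,\mathcal M(t-\Delta)$. The second harmonic gives $\xi_2=K_2\xi_1^2/\mathcal D(2i\omega_c)$.

For the first harmonic, we let $\xi_1$ vary slowly and expand around $(i\omega_c,g_c)$. At that point $\mathcal D=0$ and $\partial_g\mathcal D=R/g_c$. We obtain

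$$\mathcal D'(i\omega_c)\,\dot\xi_1+R(i\omega_c)\,\frac{g-g_c}{g_c}\,\xi_1=\Big[K_3+\frac{K_2K_{21}}{\mathcal D(2i\omega_c)}\Big]|\xi_1|^2\xi_1.$$

Since $\hat n_1=i\omega_cR(i\omega_c)\,\xi_1$, this is (22) with the coefficients (23).
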